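\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textit{Proof.}}{\hfill$\square$\par\medskip}

\begin{document}

\begin{frontmatter}
\title{Independent sets in ordered graphs with forbidden nested edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{ordered graph} is a graph with a linear order on its vertices. Bieli\'nski, Piecyk and Rz\k{a}\.zewski studied the maximum independent set problem in ordered graphs that exclude a fixed induced ordered subgraph $H$. They proved that it is either NP-hard or solvable in quasipolynomial time, except possibly when $H$ belongs to one infinite family, obtained from two nested edges by adding isolated vertices. The complexity for this family was left open.

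We prove that the problem is NP-hard as soon as one isolated vertex of $H$ lies between the two edges. This holds even for subcubic graphs, and even if $H$ is excluded as a subgraph. Under the Exponential Time Hypothesis, the optimal running time in these cases is $2^{n^{1/2+o(1)}}$. Up to isolated vertices at the ends of the order, the classification is thereby complete for every $H$ but one, the four-vertex graph formed by two nested edges, whose case remains open.

Finally, when the graphs of the family are excluded as subgraphs, we obtain a full dichotomy between polynomial and NP-hard cases.
\end{abstract}

\begin{keyword}
Exponential Time Hypothesis, forbidden patterns, independent sets, ordered graphs, queue layouts, subdivisions
\end{keyword}
\end{frontmatter}

\section{Introduction}

The complexity of finding a largest independent set in graphs without a fixed induced subgraph has been studied since the work of Alekseev~\cite{Ale}. For every choice of the forbidden graph, the problem is now known to be either NP-hard or solvable in quasipolynomial time~\cite{Ale,GLMPPR}.

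A finer question arises when the input comes with an order of its vertices and only one ordering of a graph is forbidden. Chordal graphs and comparability graphs, for instance, can be described in this way. Coloring problems in this setting are studied in~\cite{BDPRZ,HLS}. The study of independent sets was started by Bieli\'nski, Piecyk and Rz\k{a}\.zewski~\cite{BPR}, who classified all the forbidden ordered graphs outside one family.

\subsection{Our focus}

This paper deals with that family. For a fixed ordered graph $H$, the problem is the following.

\medskip
\noindent\textsc{Maximum Independent Set (MIS)} in $H$-free ordered graphs\\
\textbf{Instance:} An ordered graph $G$ with no induced ordered copy of $H$, and an integer $z$.\\
\textbf{Question:} Does $G$ have an independent set of size at least $z$?
\medskip

In the weighted version, MWIS, the vertices have positive rational weights and we look for an independent set of maximum weight. Our lower bounds hold for MIS and our algorithms solve MWIS.

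\subsection{Nested edges}

Two edges $ad$ and $bc$ are \emph{nested} if $a<b<c<d$. For integers $p,q,r,s\geq0$, let $N(p,q,r,s)$ be the ordered graph whose vertices are, from left to right,
\[
\underbrace{\circ\cdots\circ}_{p}\quad a\quad
\underbrace{\circ\cdots\circ}_{q}\quad b\quad c\quad
\underbrace{\circ\cdots\circ}_{r}\quad d\quad
\underbrace{\circ\cdots\circ}_{s}
\]
and whose only edges are $ad$ and $bc$.

In~\cite{BPR}, MWIS is solved in subexponential time in $N(k,k,k,k)$-free graphs, for every fixed $k$. It is left open there whether these cases are NP-hard or solvable in quasipolynomial time. The graphs $N(p,q,r,s)$ are exactly the forbidden graphs for which that paper gives neither answer.

\subsection{Algorithmic results}

We prove in Theorem~\ref{thm:hard} that MIS is NP-complete in $N(p,q,r,s)$-free graphs whenever $q+r\geq1$. In particular, the open case of~\cite{BPR} is NP-hard for every $k\geq1$. The same theorem excludes time $2^{o(\sqrt n)}$ under the Exponential Time Hypothesis (ETH). Theorem~\ref{thm:algo} shows that the exponent $\sqrt n$ is optimal up to a polylogarithmic factor.

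We do not decide the case $q=r=0$. Since isolated vertices at the ends of the order do not affect the classification~\cite{BPR}, this case amounts to the single graph $N(0,0,0,0)$. We do decide it when $N(p,0,0,s)$ is forbidden as a subgraph (Theorem~\ref{thm:sub}). Table~\ref{tab} gives an overview.

\begin{table}[ht]
\small\centering
\begin{tabular}{|l|l|l|l|}
\hline
$N(p,q,r,s)$ & \textbf{Forbidden as} & \textbf{Complexity} & \textbf{Reference}\\ \hline
$q+r\geq1$ & induced subgraph & NP-c; no $2^{o(\sqrt n)}$ under ETH & Thm~\ref{thm:hard}\\
$q+r\geq1$ & subgraph & NP-c; no $2^{o(\sqrt n)}$ under ETH & Thm~\ref{thm:hard}\\ \hline
$q=r=0$ & induced subgraph & open & \cite{BPR}\\
$q=r=0$ & subgraph & P & Thm~\ref{thm:sub}\\ \hline
any & induced subgraph & time $2^{O(\sqrt n\log^{3/2}n)}$ & Thm~\ref{thm:algo}\\ \hline
\end{tabular}
\caption{Independent sets in ordered graphs that exclude $N(p,q,r,s)$.}\label{tab}
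\end{table}

\subsection{Queue layouts and subdivisions}

An ordering with no nested edges is a \emph{1-queue layout}. Heath and Rosenberg~\cite{HR} described these layouts as sequences of levels. Edges between consecutive levels do not cross, and the only other edges are certain edges inside a level, called \emph{arches}. Dujmovi\'c and Wood~\cite{DW} proved that every graph has a subdivision with a 2-queue layout, whereas only planar graphs have a subdivision with a 1-queue layout.

Subdivisions are a standard source of hardness for MIS, by a lemma of Poljak~\cite{Pol}, and they are used in this way in~\cite{BPR}. The lemma requires each edge to be subdivided an even number of times. So the odd cycles survive, and not all the edges can join consecutive levels. We let the subdivided edges cross by exchanging only neighbors in a level, until their halves appear in a palindromic order. Each edge is then closed by one arch. The arches supply the right parity and take part in no nested pair.

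\subsection{Outline}

Section~\ref{sec:con} contains the construction. In Section~\ref{sec:hard} we derive the lower bounds and the resulting classification. Section~\ref{sec:algo} gives the matching upper bound, and Section~\ref{sec:sub} treats forbidden subgraphs.

\subsection{Basic definitions}

Graphs are finite and simple, and logarithms are in base $2$. We write $\alpha(G)$ for the maximum size of an independent set of $G$, and $G[W]$ for the subgraph induced by $W$. A graph is \emph{subcubic} if its maximum degree is at most three. Running times for MWIS omit a factor polynomial in the bit length of the weights.

We identify the vertices of an $n$-vertex ordered graph with $1,\dots,n$, and let $(x,y]=\{x+1,\dots,y\}$. An ordered graph $G$ \emph{contains $H$ as a subgraph} if some increasing map $V(H)\to V(G)$ sends edges to edges. It is \emph{$H$-free} if no such map also sends non-edges to non-edges.

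A nested pair $ad$, $bc$ is \emph{tight} if $b=a+1$ and $d=c+1$. An ordered graph is \emph{tightly nested} if all its nested pairs are tight. A tightly nested graph does not contain $N(p,q,r,s)$ as a subgraph when $q+r\geq1$.

\section{Tightly nested even subdivisions}\label{sec:con}

In this section, $F$ is a graph with edges $e_1,\dots,e_m$, where $m\geq1$, and with no isolated vertices. We build an ordered subdivision $S(F)$ of $F$.

\subsection{Definition of the ordered graph $S(F)$}

A \emph{round} transforms a list by exchanging some disjoint pairs of consecutive entries, possibly none. The next fact is the correctness of odd-even transposition sort.

\begin{lemma}\emph{\cite[Section 5.3.4]{Knu}}\label{lem:sort}
A list of $\ell$ distinct entries can be transformed into any of its permutations in $\ell$ rounds, and these rounds can be computed in polynomial time.
\end{lemma}

A \emph{half-edge} of $F$ is a pair formed by an edge and one of its endpoints. We name the two half-edges of $e_i$ by $i^-$ and $i^+$, in any way. Fix an order of $V(F)$. Let $\sigma_0$ be a list of the $2m$ half-edges sorted by their endpoints, with ties broken arbitrarily. By Lemma~\ref{lem:sort}, there are lists $\sigma_1,\dots,\sigma_{2m}$, each obtained from the previous one in one round, such that
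\[
\sigma_{2m}=(1^-,2^-,\dots,m^-,m^+,\dots,2^+,1^+).
\]
For $2m<t\leq3m-1$, let $\sigma_t$ be obtained from $\sigma_{t-1}$ by removing its first and last entries. Set $t_i=2m+i-1$. Then $i^-$ and $i^+$ occur exactly in $\sigma_0,\dots,\sigma_{t_i}$, and they are the first and last entries of $\sigma_{t_i}$.

The vertices of $S(F)$ are arranged in \emph{levels} $L_{-1}<L_0<\dots<L_{3m-1}$. The level $L_{-1}$ is $V(F)$, with the order fixed above. For $t\geq0$, the level $L_t$ has a vertex $(h,t)$ for each entry $h$ of $\sigma_t$, and it is ordered as $\sigma_t$. The edges of $S(F)$ join
\begin{itemize}
\item $v$ and $(h,0)$, for each half-edge $h$ with endpoint $v$;
\item $(h,t)$ and $(h,t+1)$, whenever both vertices exist;
\item $(i^-,t_i)$ and $(i^+,t_i)$, for $1\leq i\leq m$.
\end{itemize}
We call the edges of the last kind \emph{arches}.

\subsection{Properties of $S(F)$}

\begin{lemma}\label{lem:tight}
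The ordered graph $S(F)$ is tightly nested.
\end{lemma}

\begin{proof}
Every edge either joins consecutive levels, or is an arch and joins the first and last vertices of a level. Let $ad$ and $bc$ be edges with $a<b<c<d$.

Suppose that $bc$ is an arch in $L_t$. Then $a$ lies in a level before $L_t$ and $d$ lies in a level after $L_t$, so they are not adjacent, a contradiction. Hence $b\in L_t$ and $c\in L_{t+1}$ for some $t$. The level of $a$ is at most $t$ and the level of $d$ is at least $t+1$. As they are adjacent, $a\in L_t$ and $d\in L_{t+1}$.

If $t=-1$, then $a$ and $b$ are vertices of $F$ with $a<b$. Every half-edge with endpoint $a$ precedes in $\sigma_0$ every half-edge with endpoint $b$. This gives $d<c$, a contradiction.

So $t\geq0$, and there are half-edges $h$ and $g$ such that
\[
a=(h,t),\quad b=(g,t),\quad c=(g,t+1),\quad d=(h,t+1).
\]
Thus $h$ precedes $g$ in $\sigma_t$ and follows it in $\sigma_{t+1}$. This is impossible for $t\geq2m$, since $\sigma_{t+1}$ is then a sublist of $\sigma_t$. Therefore $\sigma_{t+1}$ is obtained from $\sigma_t$ in one round. A round changes the relative order of two entries only if it exchanges them with each other. Hence $h$ and $g$ are consecutive in both lists, that is, $b=a+1$ and $d=c+1$.
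\end{proof}

\begin{lemma}\emph{\cite{Pol}}\label{lem:pol}
Subdividing an edge twice increases the independence number of a graph by exactly one.
\end{lemma}

\begin{theorem}\label{thm:subdiv}
The graph $S(F)$ is a tightly nested subdivision of $F$ that can be computed in polynomial time. It has at most $8m^2$ vertices, and
\[
\alpha(S(F))=\alpha(F)+\frac{5m^2+m}{2}.
\]
\end{theorem}

\begin{proof}
Let $u$ and $v$ be the endpoints of $i^-$ and $i^+$, respectively. In $S(F)$, the edge $e_i$ is replaced by the path
\[
u,\ (i^-,0),\ \dots,\ (i^-,t_i),\ (i^+,t_i),\ \dots,\ (i^+,0),\ v.
\]
These paths are internally disjoint and contain all the edges of $S(F)$. The path of $e_i$ has $2(2m+i)$ internal vertices, an even number. The total number of new vertices is $\sum_{i=1}^m2(2m+i)=5m^2+m$, so the formula follows from Lemma~\ref{lem:pol}. Since $|V(F)|\leq2m$, there are at most $5m^2+3m\leq8m^2$ vertices. The remaining assertions follow from Lemmas~\ref{lem:sort} and~\ref{lem:tight}.
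\end{proof}

\section{Hardness and classification}\label{sec:hard}

MIS is NP-complete in subcubic graphs~\cite{GJS}. Moreover, under ETH it cannot be solved in time $2^{o(\nu)}$ in subcubic graphs with $\nu$ vertices~\cite{IPZ,JS}.

\begin{theorem}\label{thm:hard}
MIS is NP-complete in tightly nested subcubic ordered graphs, and under ETH it cannot be solved in time $2^{o(\sqrt n)}$ in such graphs with $n$ vertices. In particular, if $q+r\geq1$, both statements hold for the ordered graphs that do not contain $N(p,q,r,s)$ as a subgraph, and hence for $N(p,q,r,s)$-free ordered graphs.
\end{theorem}

\begin{proof}
The problem is clearly in NP. Let $(F,z)$ be an instance of MIS where $F$ is subcubic and has $\nu$ vertices and $m$ edges. After deleting the isolated vertices and adjusting $z$, we may assume that $F$ has no isolated vertices and that $m\geq1$.

By Theorem~\ref{thm:subdiv}, the graph $S(F)$ is subcubic and tightly nested, and $\alpha(F)\geq z$ if and only if $\alpha(S(F))\geq z+(5m^2+m)/2$. This proves NP-hardness. Since $m\leq3\nu/2$, the graph $S(F)$ has $n\leq18\nu^2$ vertices. So an algorithm running in time $2^{o(\sqrt n)}$ would solve MIS in subcubic graphs in time $2^{o(\nu)}$.
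\end{proof}

We now combine this with the following part of the main theorem of~\cite{BPR}.

\begin{theorem}\emph{\cite[Theorem 1.1]{BPR}}\label{thm:BPR}
Let $H$ be an ordered graph with at least two vertices. If $H$ has at most one edge, then MWIS is polynomial-time solvable in $H$-free ordered graphs. If $H$ is not an induced subgraph of any $N(k,k,k,k)$, then in $H$-free ordered graphs MWIS is solvable in quasipolynomial time or MIS is NP-hard.
\end{theorem}

\begin{corollary}\label{cor:class}
Let $H$ be an ordered graph with at least two vertices that is not of the form $N(p,0,0,s)$. Then in $H$-free ordered graphs MWIS is solvable in quasipolynomial time or MIS is NP-hard.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:BPR}, we may assume that $H$ is an induced subgraph of some $N(k,k,k,k)$ and contains both of its edges. Then $H=N(p,q,r,s)$ for some $p,q,r,s$. By hypothesis $q+r\geq1$, so Theorem~\ref{thm:hard} applies.
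\end{proof}

\section{A matching upper bound}\label{sec:algo}

Subexponential solvability for $N(k,k,k,k)$-free graphs is due to~\cite{BPR}. To show that Theorem~\ref{thm:hard} is essentially tight, we prove here an explicit bound in which the power of $n$ does not depend on $k$. The treatment of the outer isolated vertices is that of~\cite{BPR}. Branching on a vertex whose neighborhood meets a constant fraction of a family is a standard technique, see for instance~\cite{GL}.

\subsection{Shrinking the graph with advice}

Fix $k\geq1$. Let $G$ be an $N(k,k,k,k)$-free ordered graph with $n\geq2$ vertices, and let $I$ be an independent set of maximum weight. We describe a deterministic polynomial-time procedure that reads some bits of \emph{advice} about $I$. Later we will try all the advice strings. The procedure keeps a set $W$, initially $V(G)$, from which it deletes only vertices outside $I$. Constants in the $O$-notation may depend on $k$.

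To \emph{place a fence after} $x\in\{0,\dots,n\}$, we read the set $R$ of the first $k$ vertices of $I$ that are greater than $x$, or of all of them if there are fewer than $k$. This takes $O(\log n)$ bits. Let $y=\max R$ if $|R|=k$, and $y=n$ otherwise. We delete from $W$ the neighbors of $R$ and the vertices of $(x,y]\setminus R$. From then on, the following holds.

\begin{itemize}
\item[$(*)$] The vertices of $R$ belong to $W$ and are isolated in $G[W]$. If $v>x$ is a non-isolated vertex of $G[W]$, then $|R|=k$ and $R\subseteq(x,v-1]$.
\end{itemize}

We begin by placing a fence after $0$, and by doing the same in the reverse order. After this, $G[W]$ is $N(0,k,k,0)$-free, since by $(*)$ the two fences would extend an induced copy of $N(0,k,k,0)$ to one of $N(k,k,k,k)$.

For $0\leq x\leq y\leq n$, an edge of $G[W]$ is \emph{$(x,y)$-inner} if both its endpoints lie in $(x,y]$. It is \emph{$(x,y)$-outer} if one endpoint is at most $x$ and the other is greater than $y$. Deleting vertices never creates edges of either kind.

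\begin{lemma}\label{lem:test}
Given $x<y$ and $O(\log^2n)$ bits of advice, we can shrink $W$ so that there is no $(x,y)$-inner edge or there is no $(x,y)$-outer edge.
\end{lemma}

\begin{proof}
Place fences after $x$ and after $y$. Let $ad$ be an outer edge and $bc$ an inner edge, with $a\leq x<b<c\leq y<d$. By $(*)$, there are $k$ isolated vertices of $G[W]$ between $a$ and $b$, and $k$ more between $c$ and $d$. As $G[W]$ is $N(0,k,k,0)$-free, some edge joins $\{a,d\}$ to $\{b,c\}$.

While there are edges of both kinds, take the lexicographically first outer edge. By the previous paragraph, one of its endpoints has a neighbor in at least half of the inner edges. Let $u$ be the first such endpoint. If $u\in I$, delete the neighbors of $u$ from $W$. Otherwise, delete $u$.

Each step deletes a vertex, so there are at most $n$ steps. A step with $u\in I$ destroys at least half of the inner edges, so there are at most $2\log n+1$ such steps. It suffices that the advice lists the vertices $u$ of these steps.
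\end{proof}

\begin{lemma}\label{lem:level}
Given $x<n$ and $O(\log^3n)$ bits of advice, we can find $y\in(x,n]$ and shrink $W$ so that there is neither an $(x,y)$-inner edge nor an $(x,y)$-outer edge.
\end{lemma}

\begin{proof}
We keep integers $y_1<y_2$ such that there is no $(x,y_1)$-inner edge and no $(x,y_2)$-outer edge. Initially $y_1=x$ and $y_2=n$. While $y_2-y_1\geq2$, apply Lemma~\ref{lem:test} to $x$ and $y'=\lfloor(y_1+y_2)/2\rfloor$. If no $(x,y')$-inner edge remains, set $y_1=y'$. Otherwise, set $y_2=y'$.

After $O(\log n)$ applications we have $y_2=y_1+1$. We read one more bit, telling whether $y_2\in I$. If so we delete the neighbors of $y_2$, and otherwise we delete $y_2$. Now no edge of $G[W]$ contains $y_2$, so $y=y_2$ has the required properties.
\end{proof}

\subsection{The algorithm}

A partition $B_1,\dots,B_t$ of the vertices of a graph, with empty parts allowed, is an \emph{$\ell$-layering} if every edge lies within a part or joins consecutive parts, and every part is independent or has at most $\ell$ vertices.

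\begin{lemma}\label{lem:dp}
Given an $\ell$-layering of an $n$-vertex graph, MWIS can be solved in time $4^\ell n^{O(1)}$.
\end{lemma}

\begin{proof}
Add an empty part at each end, and call a part \emph{small} if it has at most $\ell$ vertices. Let $B_i$ and $B_j$, with $i<j$, be small parts with no small part between them. The parts strictly between them are independent, so their union $U$ induces a bipartite graph.

For $X\subseteq B_i$ and $Y\subseteq B_j$ with $X\cup Y$ independent, let $g_{ij}(X,Y)$ be the maximum weight of an independent subset of $U$ with no neighbor in $X\cup Y$. It can be computed by a minimum cut.

For an independent $Y\subseteq B_j$, let $f_j(Y)$ be the maximum weight of an independent subset of the parts up to $B_j$ whose intersection with $B_j$ is $Y$. No edge passes over $B_i$, so
\[
f_j(Y)=w(Y)+\max_X\,\bigl(f_i(X)+g_{ij}(X,Y)\bigr),
\]
where $w$ denotes the weight and $X$ ranges over the subsets of $B_i$ with $X\cup Y$ independent. The value at the first part is $0$, and the value at the last part is the optimum. For each $j$ we consider at most $4^\ell$ pairs $X,Y$.
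\end{proof}

\begin{theorem}\label{thm:algo}
For all fixed $p,q,r,s$, MWIS can be solved in time $2^{O(\sqrt n\log^{3/2}n)}$ in $N(p,q,r,s)$-free ordered graphs with $n$ vertices.
\end{theorem}

\begin{proof}
Such a graph is $N(k,k,k,k)$-free for $k=\max\{1,p,q,r,s\}$, so we can use the procedure above. Let $\ell=\lceil\sqrt n\log^{3/2}n\rceil$ and $x_0=0$. As long as $x_{i-1}<n$, apply Lemma~\ref{lem:level} to $x_{i-1}$, let $y_i$ be the vertex it returns, and set
\[
x_i=\max\bigl\{y_i,\ \min\{x_{i-1}+\ell,\,n\}\bigr\}.
\]
We reach $x_t=n$ for some $t\leq\lceil n/\ell\rceil$. For the final set $W$, let $B_i=W\cap(x_{i-1},x_i]$.

Since $x_i\geq y_i$, there is no $(x_{i-1},x_i)$-outer edge. So every edge of $G[W]$ lies within a part or joins consecutive parts. If $x_i=y_i$, then $B_i$ is independent, and otherwise $|B_i|\leq\ell$. Thus $B_1,\dots,B_t$ is an $\ell$-layering of $G[W]$, and $I\subseteq W$.

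The advice has $O(t\log^3n)=O(\ell)$ bits. We run the procedure on every string of that length, and discard the runs that do not produce an $\ell$-layering of $G[W]$ within its polynomial time bound. To the other runs we apply Lemma~\ref{lem:dp}. Each of them gives an independent set of $G$, and the run with the correct advice gives one of weight $w(I)$. The total time is $2^{O(\ell)}$.
\end{proof}

\section{Nested edges as forbidden subgraphs}\label{sec:sub}

We finally show that the tight pairs in Theorem~\ref{thm:hard} cannot all be removed, unless P${}={}$NP. For this we combine the level structure of Heath and Rosenberg~\cite{HR} with known results on $t$-perfect graphs.

An \emph{odd-$K_4$} is a subdivision of $K_4$ in which the four cycles coming from the triangles are odd. Graphs with no odd-$K_4$ subgraph are $t$-perfect~\cite{GS}, and MWIS is polynomial-time solvable in $t$-perfect graphs~\cite{GLS}.

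\begin{proposition}\label{prop:queue}
An ordered graph with no nested edges has no odd-$K_4$ subgraph.
\end{proposition}

\begin{proof}
We first split the vertices into levels. Let $L_0=\{1\}$. If $L_0\cup\dots\cup L_t=(0,x]$ with $x<n$, let $L_{t+1}=(x,y]$, where $y$ is the largest among $x+1$ and the neighbors of the vertices of $(0,x]$. Every edge either joins consecutive levels or lies within a level. Call the latter edges \emph{arches}.

Let $bc$, with $b<c$, be an arch in a level $(x,y]$. This level has at least two vertices, so $y$ has a neighbor in $(0,x]$. As there are no nested edges, $c=y$. For the same reason, no vertex of $(x,b-1]$ has a neighbor in the next level.

We draw the graph on the cylinder $(\mathbb R/(n+1)\mathbb Z)\times\mathbb R$, placing each $v\in L_t$ at $(v,t)$. The edges between consecutive levels are straight segments in $[1,n]\times\mathbb R$. Two of them would cross only if they were nested. An arch $by$ in $L_t$ is drawn as the image of the curve
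\[
\xi\longmapsto\bigl(\xi,\ t+\varepsilon(\xi-y)(b+n+1-\xi)\bigr),\qquad y\leq\xi\leq b+n+1.
\]
It leaves $y$ to the right and goes around the cylinder to $b$. Two arches of the same level meet only at $y$. The vertices of $L_t$ that lie under the arch are those before $b$, and they have no edges to $L_{t+1}$. So for small $\varepsilon>0$ the drawing has no crossings.

Turn the cylinder into a sphere by adding a pole at each end. The line $\{0\}\times\mathbb R$ joins the poles. It is crossed once by every arch and by no other edge. A cycle has an even number of edges between consecutive levels, so an odd cycle has an odd number of arches and separates the poles.

In a drawing of a subdivision of $K_4$ on the sphere, the four faces are bounded by the four cycles coming from the triangles. Some face contains neither pole. Its boundary does not separate the poles, so it is an even cycle.
\end{proof}

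\begin{theorem}\label{thm:sub}
Fix $p,q,r,s\geq0$, and consider the ordered graphs that do not contain $N(p,q,r,s)$ as a subgraph. If $q=r=0$, then MWIS is polynomial-time solvable in this class. Otherwise, MIS is NP-complete in it.
\end{theorem}

\begin{proof}
The second statement is part of Theorem~\ref{thm:hard}. Suppose that $q=r=0$, and let $Z$ consist of the first $p$ and the last $s$ vertices of the input graph $G$, or of all its vertices if $n\leq p+s$. Then $G-Z$ has no nested edges.

For each of the at most $2^{p+s}$ independent subsets $X$ of $Z$, delete the neighbors of $X$ from $G-Z$. By Proposition~\ref{prop:queue}, the remaining graph is $t$-perfect, so we can find a maximum weight independent set $Y$ of it in polynomial time. The heaviest of the sets $X\cup Y$ is optimal for $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ale} V.~E. Alekseev, The effect of local constraints on the complexity of determination of the graph independence number, in: Combinatorial-Algebraic Methods in Applied Mathematics, Gorky University Press, 1982, pp.~3--13 (in Russian).

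\bibitem{BDPRZ} P.~R. Bieli\'nski, M.~D\k{e}bski, M.~Piecyk, P.~Rz\k{a}\.zewski, J.~\.Zuchowski, List coloring in hereditary classes of ordered graphs, revisited, arXiv:2611.41689, 2026.

\bibitem{BPR} P.~R. Bieli\'nski, M.~Piecyk, P.~Rz\k{a}\.zewski, Maximum weight independent set in hereditary classes of ordered graphs, arXiv:2604.24343, 2026.

\bibitem{DW} V.~Dujmovi\'c, D.~R. Wood, Stacks, queues and tracks: layouts of graph subdivisions, Discrete Math. Theor. Comput. Sci. 7 (2005) 155--202.

\bibitem{GJS} M.~R. Garey, D.~S. Johnson, L.~Stockmeyer, Some simplified NP-complete graph problems, Theoret. Comput. Sci. 1 (1976) 237--267.

\bibitem{GL} P.~Gartland, D.~Lokshtanov, Independent set on $P_k$-free graphs in quasi-polynomial time, in: Proc. FOCS 2020.

\bibitem{GLMPPR} P.~Gartland, D.~Lokshtanov, T.~Masa\v{r}\'ik, Ma.~Pilipczuk, Mi.~Pilipczuk, P.~Rz\k{a}\.zewski, Maximum weight independent set in graphs with no long claws in quasi-polynomial time, in: Proc. STOC 2024.

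\bibitem{GS} A.~M.~H. Gerards, A.~Schrijver, Matrices with the Edmonds--Johnson property, Combinatorica 6 (1986) 365--379.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver, Relaxations of vertex packing, J. Combin. Theory Ser. B 40 (1986) 330--343.

\bibitem{HLS} S.~Hajebi, Y.~Li, S.~Spirkl, List-3-coloring ordered graphs with a forbidden induced subgraph, SIAM J. Discrete Math. 38 (2024).

\bibitem{HR} L.~S. Heath, A.~L. Rosenberg, Laying out graphs using queues, SIAM J. Comput. 21 (1992) 927--958.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, F.~Zane, Which problems have strongly exponential complexity?, J. Comput. System Sci. 63 (2001) 512--530.

\bibitem{JS} D.~S. Johnson, M.~Szegedy, What are the least tractable instances of max independent set?, in: Proc. SODA 1999, pp.~927--928.

\bibitem{Knu} D.~E. Knuth, The Art of Computer Programming, Vol.~3: Sorting and Searching, 2nd ed., Addison-Wesley, 1998.

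\bibitem{Pol} S.~Poljak, A note on stable sets and colorings of graphs, Comment. Math. Univ. Carolin. 15 (1974) 307--309.

\end{thebibliography}

\end{document}
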